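# Quasilinear evolution versus projective measurement in arbitrary dimension: convergence, critical region and causality

Claude

*Autonomous unpublished manuscript*

## Abstract

Rembieliński and Ławniczak proposed replacing the von Neumann projection with a quasilinear evolution whose branch is chosen by the Born rule. Their evidence concerns two-level systems and is numerical unless the driving generator commutes with the observable. Here we prove that the evolution reproduces the projection in every finite dimension, for noncommuting drivings and entangled inputs, under a simple alignment condition. The error bounds are explicit and independent of the dimension. For the potentials of the original proposal, the weight left outside the selected eigenspace is exponentially small. We also bound the width of the critical region and solve the crossover through it exactly for an exponential pulse.

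We then show that quasilinearity does not imply no-signalling: the original scheme changes the statistics of a distant observer. We characterize all its non-signalling randomized versions. Their generators must be functions of the observable, and no finite number of branches suffices. Finally, we show that one additional Gaussian number, drawn together with the outcome, gives a non-signalling quasilinear measurement with smooth trajectories. It has exact Born weights and tends to the Lüders state for any observable.

## 1 Introduction

The projection postulate specifies the state after a selective measurement, but not how that state is reached. Rembieliński and Ławniczak [1,2] fill this gap with a nonlinear von Neumann equation, known also from the theory of dissipative systems [3] and belonging to the quasilinear class of Ref. [4]. An outcome is drawn according to the Born rule, and a generator attached to that outcome drives the state deterministically. They conjecture that the projection is simply the end point of this process [2].

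Their main result has two parts. The first is that the final state agrees with the projection, except near a critical orientation of the device. This was derived for a qubit with parallel fields and observed numerically for other qubit configurations. The second is that the scheme cannot signal, because it preserves the equivalence of ensembles.

The closest general results on the first part are non-Hermitian adiabatic theorems. Nenciu and Rasche [5] treat the least dissipative eigenvalue, and Joye [6] obtains exponential estimates for analytic generators. Kumar, Gefen and Snizhko [7] derive conversion to the most amplified eigenstate in any dimension, with error $O(1/T)$ for a process of duration $T$, provided the path meets no degeneracy or exceptional point. These statements are asymptotic in the slowness of the driving. They do not certify a given pulse, nor are they uniform near the critical orientation.

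Regarding the second part, nonlinear evolutions generally signal [8], including normalized non-Hermitian ones [9]. Further constraints on reduction models are derived in Ref. [10]. Quasilinear maps have nevertheless been regarded as an exception [4,11]. To our knowledge, the Born-weighted mixture of branches used in Ref. [1] has not been tested for signalling.

In this paper we treat both parts in arbitrary finite dimension. Our convergence bounds hold at any speed and strength of the driving, and they do not require a diagonalizable instantaneous generator. Our condition for no-signalling is necessary and sufficient.

Section 2 recalls the scheme and introduces alignment. In sec. 3 we derive contraction estimates, which give the convergence result in sec. 4. Section 5 deals with exponential accuracy and the critical region. In sec. 6 we characterize the non-signalling schemes, and in sec. 7 we construct one and apply it to the Stern–Gerlach experiment. Section 8 summarizes the results.

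## 2 Quasilinear measurement and the notion of an aligned driving generator

We put $\hbar=1$ and write $\|\cdot\|$ for the operator norm. Let $\Omega=\sum_\lambda\omega_\lambda\Pi_\lambda$ be an observable with at least two distinct eigenvalues on a finite-dimensional space $\mathcal H$. The measured system $A$ may be entangled with a system $B$. The joint initial state is $\rho_0$, its restriction to $A$ is $\rho_A$, and identity factors on $B$ are omitted.

In the scheme of Ref. [1], the outcome $\lambda$ has probability $p_\lambda=\operatorname{Tr}(\Pi_\lambda\rho_0)$. On that branch the state obeys

$$\dot\rho=-i[\Omega,\rho]+\{G,\rho\}-2\rho\operatorname{Tr}(G\rho),\tag{1}$$

where the Hermitian driving generator $G=G_\lambda(t)$ does not depend on the state. The solution is

$$\rho(t)=\frac{K\rho_0K^\dagger}{\operatorname{Tr}(K\rho_0K^\dagger)},\qquad \dot K=(-i\Omega+G)K,\quad K(0)=I.\tag{2}$$

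Real multiples of $I$ may be added to $\Omega$ or $G$ without changing Eq. (1). Through sec. 5 we fix $\lambda$ and use the notation

$$P=\Pi_\lambda,\quad Q=I-P,\quad J=P-Q,\quad L=\Omega-\omega_\lambda,\quad \Delta=\min_{\mu\ne\lambda}|\omega_\mu-\omega_\lambda|.$$

In those sections we also replace $\Omega$ by $L$ in Eq. (2).

**Definition 1 (of an aligned generator).** A generator $G(t)$ is aligned with $\lambda$, at an angle $\Theta\in[0,\pi/2)$ and with a continuous rate $\gamma(t)\ge0$, if

$$PGP\ge\frac\gamma2P,\qquad QGQ\le-\frac\gamma2Q,\qquad \|QGP\|\le\frac\gamma2\tan\Theta.\tag{3}$$

This is a time-dependent form of the hypothesis of the Davis–Kahan $\tan2\theta$ theorem [12]. Generators at different times need not commute with each other or with $\Omega$.

For example, let $P=|\lambda\rangle\langle\lambda|$, and let $|\phi\rangle$ be a unit vector with $|\langle\lambda|\phi\rangle|=\cos(\Theta/2)$. Then

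$$G(t)=g(t)\left(|\phi\rangle\langle\phi|-\tfrac12I\right),\qquad g\ge0,\tag{4}$$

is aligned with rate $\gamma=g\cos\Theta$. For a qubit with $\Omega=\frac12\boldsymbol\omega\cdot\boldsymbol\sigma$, this is the generator $\frac\lambda2\boldsymbol g\cdot\boldsymbol\sigma$ of Ref. [1]. In that case $\Theta$ is the angle between $\boldsymbol g$ and $\boldsymbol\omega$, and $\Delta=\omega$.

## 3 Riccati form of the evolution equation

Our tool is the indefinite form $q(\psi)=\langle\psi|J|\psi\rangle=\|P\psi\|^2-\|Q\psi\|^2$. Its use goes back to Weyl's nested discs and Potapov's $J$-contractive matrices [13]. We derive the estimates that we need directly.

Consider $\dot\psi=M(t)\psi$, where $M$ is continuous and

$$JM+M^\dagger J\ge\gamma(t)I\ge0.\tag{5}$$

This holds for $M=-iL+G$ with $G$ aligned, because the left-hand side then equals $2(PGP-QGQ)$. Let $K(t,s)$ be the propagator, and put $\Gamma(s,t)=\int_s^t\gamma$ for $t\ge s$. Since $\dot q\ge\gamma\|\psi\|^2\ge\pm\gamma q$, we have, for both signs,

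$$q(\psi(t))\ge e^{\pm\Gamma(s,t)}\,q(\psi(s)).\tag{6}$$

Multiplying Eq. (5) by $J$ on both sides shows that $M^\dagger$ satisfies it too. Hence Eq. (6) also holds for the map $K(t,s)^\dagger$.

Take an operator $Z(s)=QZ(s)P$ with $\|Z(s)\|\le1$. The form $q$ is nonnegative on its graph $\{x+Z(s)x:x\in P\mathcal H\}$. By Eq. (6), it remains nonnegative on the evolved subspace. That subspace is therefore the graph of some $Z(t)$ with $\|Z(t)\|\le1$. Differentiating $Q\psi=ZP\psi$ gives

$$\dot Z=(Q-Z)M(P+Z).\tag{7}$$

### 3.1 Loss of memory

Any two such solutions approach each other:

$$\|Z_1(t)-Z_2(t)\|\le2e^{-\Gamma(s,t)}.\tag{8}$$

To see this, fix $x\in P\mathcal H$ and take the solutions with $\psi_j(t)=x+Z_j(t)x$. Both have $q(\psi_j(s))\ge0$. The parallelogram identity and the two signs in Eq. (6) give

$$0\le q\big(\psi_1(s)+\psi_2(s)\big)+q\big(\psi_1(s)-\psi_2(s)\big)\le4e^{-\Gamma(s,t)}\|x\|^2-e^{\Gamma(s,t)}\|(Z_1(t)-Z_2(t))x\|^2,$$

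which is Eq. (8).

### 3.2 The linearized equation

The operator $P+Z$ maps onto the graph of $Z$, while $Q-Z$ has that graph as its kernel. We can therefore define $X$ on $P\mathcal H$ and $Y$ on $Q\mathcal H$ by

$$K(t,s)(P+Z(s))=(P+Z(t))X,\qquad (Q-Z(t))K(t,s)=Y(Q-Z(s)).\tag{9}$$

Suppose that $z=\|Z(s)\|<1$. Applying Eq. (6) with the upper sign to $x+Z(s)x$ gives

$$\|Xx\|^2\ge e^{\Gamma(s,t)}(1-z^2)\|x\|^2.$$

For $y\in Q\mathcal H$, the map $K(t,s)^\dagger$ sends $y-Z(t)^\dagger y$ to $(Q-Z(s)^\dagger)Y^\dagger y$. The lower sign then gives

$$(1-z^2)\|Y^\dagger y\|^2\le e^{-\Gamma(s,t)}\|y\|^2.$$

Consequently,

$$\|X^{-1}\|\,\|Y\|\le\frac{e^{-\Gamma(s,t)}}{1-\|Z(s)\|^2}.\tag{10}$$

From Eqs. (7) and (9) we obtain $\dot X=PM(P+Z)X$ and $\dot Y=(Q-Z)MY$. The linearization of Eq. (7),

$$\dot V=(Q-Z)MV-VM(P+Z),\qquad V=QVP,\tag{11}$$

is thus solved by $V(t)=YV(s)X^{-1}$, and

$$\|V(t)\|\le\frac{e^{-\Gamma(s,t)}}{1-\|Z(s)\|^2}\,\|V(s)\|.\tag{12}$$

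### 3.3 The invariant cone

Now let $M=-iL+G$ with $G$ aligned. For a solution with $\zeta=\|Q\psi\|/\|P\psi\|\in(0,1]$, Eq. (3) yields

$$\frac{d}{dt}\ln\zeta\le-\gamma+\frac\gamma2\tan\Theta\left(\frac1\zeta-\zeta\right).$$

The right-hand side is nonpositive for $\zeta\ge\tan(\Theta/2)$. Hence the solution with $Z(0)=0$ satisfies, at all times,

$$\|Z\|\le\tan\frac\Theta2,\qquad\text{that is,}\qquad\frac{1+\|Z\|^2}{1-\|Z\|^2}\le\frac1{\cos\Theta}.\tag{13}$$

## 4 Selective measurement as quasilinear evolution in arbitrary dimension

Let $G$ be aligned and continuously differentiable on $[0,T]$. We put $\Gamma=\Gamma(0,T)$ and introduce two switching errors,

$$\epsilon_{\rm in}=\frac{1}{\Delta\cos\Theta}\int_{[0,T]}e^{-\Gamma(0,s)}\|dG(s)\|,\qquad \epsilon_{\rm out}=\frac{1}{\Delta\cos\Theta}\int_{[0,T]}e^{-\Gamma(s,T)}\|dG(s)\|.\tag{14}$$

Here $\|dG\|$ stands for $\|\dot G\|\,ds$ together with point masses $\|G(0)\|$ at $0$ and $\|G(T)\|$ at $T$. The exponential weights suppress the contribution from the middle of the pulse.

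We show that, if $\omega_\lambda$ is nondegenerate, every joint state with $p_\lambda>0$ obeys

$$\boxed{\ \frac12\left\|\rho(T)-\frac{P\rho_0P}{p_\lambda}\right\|_1\le\frac{\epsilon_{\rm in}+\epsilon_{\rm out}+e^{-\Gamma}}{\sqrt{p_\lambda}}.\ }\tag{15}$$

For an eigenvalue of any multiplicity, we show that

$$\boxed{\ \sqrt{\operatorname{Tr}(Q\rho(T))}\le\epsilon_{\rm out}+\frac{e^{-\Gamma}}{\eta},\ }\tag{16}$$

provided that $\eta=\max\{\sqrt{p_\lambda}-\epsilon_{\rm in},\sqrt{\rho_{\min}}\}$ is positive. Here $\rho_{\min}$ is the smallest eigenvalue of $\rho_A$.

### 4.1 Decomposition of the propagator

Take $s=0$, $t=T$ and $Z(0)=0$ in Eq. (9). Then $X=PKP$ and $Y=(Q-Z)KQ$. With $W=X^{-1}PKQ$ we obtain

$$K(T)=(P+Z)X(P+W)+Y,\qquad\|X^{-1}\|\,\|Y\|\le e^{-\Gamma}.\tag{17}$$

The identity is checked by multiplying on the right by $P$ and by $Q$. The inequality is Eq. (10).

To bound $Z(T)$, we differentiate Eq. (7). The derivative $V=\dot Z$ obeys Eq. (11) with the additional source $(Q-Z)\dot G(P+Z)$, whose norm is at most $(1+\|Z\|^2)\|\dot G\|$. Its initial value is $QG(0)P$. Variation of constants, with Eqs. (12) and (13), gives

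$$\|\dot Z(T)\|\le e^{-\Gamma}\|G(0)\|+\frac1{\cos\Theta}\int_0^Te^{-\Gamma(s,T)}\|\dot G(s)\|\,ds.$$

Since $LP=0$, Eq. (7) can also be written as

$$-iLZ=\dot Z-(Q-Z)G(P+Z).$$

We have $\|LZ\|\ge\Delta\|Z\|$ and $1+\|Z\|^2\le1/\cos\Theta$. It follows that $\|Z(T)\|\le\epsilon_{\rm out}$.

The adjoint $K(T)^\dagger$ is the propagator generated by $iL+G(T-t)$, and $W^\dagger$ plays the role of $Z$ for it. The same argument therefore gives $\|W\|\le\min\{1,\epsilon_{\rm in}\}$.

### 4.2 Comparison with the projection

Let $\psi$ be a purification of $\rho_0$. By Eq. (17),

$$PK\psi=X(P+W)\psi,\qquad QK\psi=ZPK\psi+Y\psi.$$

Moreover, $\|(P+W)\psi\|\ge\sqrt{p_\lambda}-\|W\|$, and $\|(P+W)\psi\|^2\ge\rho_{\min}\operatorname{Tr}(P+WW^\dagger)\ge\rho_{\min}$. Thus

$$\sqrt{\operatorname{Tr}(Q\rho(T))}\le\frac{\|QK\psi\|}{\|PK\psi\|}\le\|Z(T)\|+\frac{e^{-\Gamma}}\eta,\tag{18}$$

which proves Eq. (16).

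If $P$ has rank one, $X$ is a number and $K/X-P=Z+W+ZW+Y/X$. The block structure gives $\|Z+W\|=\max\{\|Z\|,\|W\|\}$. Since both operators are contractions, $\|ZW\|\le\min\{\|Z\|,\|W\|\}$. Hence

$$\|K/X-P\|\le\epsilon_{\rm in}+\epsilon_{\rm out}+e^{-\Gamma}.$$

The trace distance between the pure states spanned by vectors $u$ and $v$ is the sine of their angle, so it is at most $\|u-v\|/\|u\|$. Taking $u=P\psi$ and $v=K\psi/X$, and discarding the purifying system, we obtain Eq. (15).

### 4.3 Independence from the form of the driving

Let $G(t)=\mathcal G(t/T)$, where $\mathcal G$ is any continuously differentiable aligned profile that vanishes at both ends and has rate $\tilde\gamma>0$ on $(0,1)$. Then

$$\epsilon_{\rm out}=\frac1{\Delta\cos\Theta}\int_0^1\|\mathcal G'(u)\|\exp\Big(-T\int_u^1\tilde\gamma\Big)du.$$

This tends to zero as $T\to\infty$ by dominated convergence, and so do $\epsilon_{\rm in}$ and $e^{-\Gamma}$. A rank-one projection is therefore the limiting end point of the evolution, as conjectured in Ref. [2], whatever the shape, scale or varying orientation of the aligned profile.

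The threshold $\pi/2$ cannot be raised in any dimension. Indeed, suppose that $|\phi\rangle$ in Eq. (4) is a combination of two nondegenerate eigenvectors and that $\Theta>\pi/2$. The generator is then aligned with the other eigenvector and produces the wrong outcome.

## 5 Quasilinear measurement close to the critical angle

We write $\delta=\pi/2-\Theta$ for the distance from the critical configuration.

### 5.1 Analytic potentials

Let $G$ be aligned for all $t\ge0$. Suppose that $G(t)=g(t)\hat G$ for $t\ge t_0$, where the constant operator $\hat G$ is aligned at the angle $\Theta$ with rate $\cos\Theta$.

We assume that $g$ is holomorphic near the half-strip $\{s+iy:s\ge t_0,\ |y|\le h\}$. On this half-strip we require $|\arg g|\le\delta$, and $g\to0$ uniformly as $s\to\infty$. Put

$$\gamma_y(s)=|g|\sin(\delta-|\arg g|)\Big|_{s+iy},\qquad\Gamma_*=\inf_{|y|\le h}\int_{t_0}^\infty\gamma_y\,ds,\qquad g_*=\max_{|y|\le h}|g(t_0+iy)|.\tag{19}$$

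Then the first term in Eq. (18) satisfies

$$\boxed{\ \limsup_{T\to\infty}\|Z(T)\|\le\sqrt2\,e^{-\Delta h}+\Big(2+\frac{g_*}{\sqrt2\,\Delta}\Big)e^{-\Gamma_*}.\ }\tag{20}$$

The prefactors remain bounded as $\Theta\to\pi/2$.

To prove this, we move into complex time, as is customary for nonadiabatic transitions [6,14]. On the line at height $y$ we take $M=-iL+g(s+iy)\hat G$. Since $\{J,\hat G\}\ge\cos\Theta$ and $\|[J,\hat G]\|\le\sin\Theta$,

$$JM+M^\dagger J=\operatorname{Re}g\,\{J,\hat G\}+i\operatorname{Im}g\,[J,\hat G]\ge\gamma_y\ge0.$$

Hence Eq. (5) holds on every such line. Let $\tilde Z(s,y)$ solve Eq. (7) in $s$, with $\tilde Z(t_0,y)=0$. It is a smooth function of $(s,y)$, and $\|\tilde Z\|\le1$.

This function need not be holomorphic, so consider its defect $V=\partial_y\tilde Z-i\partial_s\tilde Z$. Because $g$ is holomorphic, $V$ solves the homogeneous Eq. (11). Its initial value is $-ig(t_0+iy)Q\hat GP$. Equation (12) then gives

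$$\|V(T,y)\|\le\tfrac12g_*\exp\Big(-\int_{t_0}^T\gamma_y\,ds\Big).$$

At $s=T$, the definition of $V$ and Eq. (7) become an equation in $y$:

$$\partial_y\tilde Z=L\tilde Z+R,\qquad R=V+ig\,(Q-\tilde Z)\hat G(P+\tilde Z).$$

The remainder is uniformly bounded, and $\limsup_{T\to\infty}\|R\|\le\frac12g_*e^{-\Gamma_*}$ for each $y$.

Let $Q_+$ and $Q_-$ project onto the positive and negative spectrum of $L$. Integration gives

$$Q_+\tilde Z(T,0)=e^{-hL}Q_+\tilde Z(T,h)-\int_0^he^{-yL}Q_+R\,dy.$$

In the limit $T\to\infty$, the norm of this expression is at most $e^{-\Delta h}+g_*e^{-\Gamma_*}/(2\Delta)$. Integrating towards $y=-h$ gives the same bound for $Q_-\tilde Z(T,0)$, and combining the two costs a factor $\sqrt2$. Finally, by Eq. (8), $Z(T)$ and $\tilde Z(T,0)$ differ by at most $2e^{-\Gamma_*}$ in the limit. This proves Eq. (20).

### 5.2 The inverted Morse and Stern–Gerlach potentials

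The inverted Morse potential of Ref. [1] is $g=4g_0(e^{-\kappa t}-e^{-2\kappa t})$. We choose $t_0=\ln2/\kappa$ and $h=\delta/\kappa$. With $v=e^{-\kappa s}\le\frac12$ and $\vartheta=\kappa|y|\le\delta$,

$$\gamma_y=\sin\delta\,\operatorname{Re}g-\cos\delta\,|\operatorname{Im}g|=4g_0\left[v\sin(\delta-\vartheta)-v^2\sin(\delta-2\vartheta)\right]\ge0.$$

Thus $|\arg g|\le\delta$. Integrating over $s$, we find

$$\int_{t_0}^\infty\gamma_y\,ds=\frac{g_0}\kappa\left[\tfrac12\sin\delta+(2-\cos\vartheta)\sin(\delta-\vartheta)\right]\ge\frac{g_0\sin\delta}{2\kappa}.$$

Also, $|g(t_0+iy)|=g_0|2-e^{i\vartheta}|\le\sqrt5\,g_0$. Therefore

$$\limsup_{T\to\infty}\|Z(T)\|\le\sqrt2\,e^{-\delta\Delta/\kappa}+2\Big(1+\frac{g_0}\Delta\Big)e^{-g_0\sin\delta/(2\kappa)}.\tag{21}$$

The main example of Ref. [1] has $\Delta=g_0=10^3\kappa$ and $\Theta=\pi/3$, so that $\Gamma=10^3$. For an unpolarized input, Eqs. (18) and (21) put the final weight of the wrong eigenstate below $10^{-214}$.

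At fixed $g_0/\Delta$, Eq. (21) confines appreciable deviations to $\delta=O(\kappa/\Delta)$. This accounts for the width of about $10^{-3}$ observed numerically in Ref. [1].

The Stern–Gerlach potential $g\propto t^2/(1+e^{(t-t_{\rm end})/t_w})$ is covered by taking $t_0=2t_w$ and $h=\delta t_w/2$. For $y\ge0$, the arguments of the numerator and denominator both lie in $[0,y/t_w]$, and $|g(s+iy)|\ge g(s)$. The case $y<0$ follows by conjugation. Hence Eq. (20) holds with $\Gamma_*\ge\sin(\delta/2)\int_{2t_w}^\infty g\,ds$.

### 5.3 Analytic solution for a tilted configuration

The width $\kappa/\Delta$ is actually attained. Consider a qubit with $g=g_0e^{-\kappa t}$ and any initial Bloch vector with $|\boldsymbol n_0|<1$. We show that, for $\Theta\ne\pi/2$,

$$\boxed{\ \lim_{g_0\to\infty}\lim_{t\to\infty}\hat{\boldsymbol\omega}\cdot\boldsymbol n(t)=\lambda\,\frac{\tanh\left(\frac{\pi\omega}{2\kappa}\cos\Theta\right)}{\tanh\left(\frac{\pi\omega}{2\kappa}\right)}.\ }\tag{22}$$

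The calculation adapts Nikitin's exponential model [15] to an imaginary field.

The case $\Theta=0$ is immediate, since then $Z=0$. Angles above $\pi/2$ follow from the substitution $(\lambda,\boldsymbol g)\to(-\lambda,-\boldsymbol g)$. Let therefore $0<\Theta<\pi/2$, and put $u=g/\kappa$ and $\nu=\lambda\omega/\kappa$.

We use the eigenbasis of $\Omega$, with $|\lambda\rangle$ first and with phases chosen so that the off-diagonal entries of $G$ are positive. The substitution $\psi=u^{i\nu/2}e^{-u/2}(f,k)$ turns $\dot\psi=(-i\Omega+G)\psi$ into

$$2f'=(1-\cos\Theta)f-k\sin\Theta,\qquad 2uk'=-2i\nu k+u\left[(1+\cos\Theta)k-f\sin\Theta\right].\tag{23}$$

Eliminating $k$ gives Kummer's equation $uf''+(b-u)f'-af=0$, with $b=i\nu$ and $a=i\nu\sin^2(\Theta/2)$.

We choose the Tricomi solution $f=U(a,b,u)$. As $u\to\infty$, that is, $t\to-\infty$, it has $f'/f\to0$, so $k/f\to\tan(\Theta/2)<1$. By sec. 3, $|k/f|\le1$ at all times.

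Denoting Euler's function by $\Gamma_{\rm E}$, we have [16, Eq. 13.2.42]

$$f=\frac{\Gamma_{\rm E}(1-b)}{\Gamma_{\rm E}(1+a-b)}\,{}_1F_1(a;b;u)+\frac{\Gamma_{\rm E}(b-1)}{\Gamma_{\rm E}(a)}\,u^{1-b}\,{}_1F_1(1+a-b;2-b;u).$$

As $u\to0$, this formula and the first of Eqs. (23) give

$$f=\frac{\Gamma_{\rm E}(1-b)}{\Gamma_{\rm E}(1+a-b)}+O(u),\qquad k\sin\Theta=\frac{2\Gamma_{\rm E}(b)}{\Gamma_{\rm E}(a)}\,u^{-b}+O(u).$$

Using $|\Gamma_{\rm E}(ix)|^2=\pi/(x\sinh\pi x)$, we obtain

$$\lim_{t\to\infty}\left|\frac kf\right|^2=\frac{\sinh\left(\pi\nu\sin^2\frac\Theta2\right)}{\sinh\left(\pi\nu\cos^2\frac\Theta2\right)}.\tag{24}$$

By Eq. (8), $|Z-k/f|\le2e^{-\Gamma}$, where now $\Gamma\to g_0\cos\Theta/\kappa$ as $t\to\infty$. By Eq. (17), the qubit is within trace distance $e^{-\Gamma}/\sqrt{\rho_{\min}}$ of the pure state spanned by $(1,Z)$. Both errors vanish as $g_0\to\infty$. Inserting Eq. (24) into $\lambda(1-|Z|^2)/(1+|Z|^2)$ gives Eq. (22).

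For $\omega\gg\kappa$, the amplitude in Eq. (24) decays with exponent $\frac\pi2(\omega/\kappa)\sin\delta$. For the same pulse, Eq. (20) applies with any $h<\delta/\kappa$, and as $g_0\to\infty$ it gives the exponent $(\omega/\kappa)\delta$. The general exponent is thus optimal up to a factor of at most $\pi/2$.

## 6 Local measurement on entangled states and the no-signalling condition

Quasilinearity says that an evolved mixture is again a mixture of the evolved components, with new weights. When the components are labelled by the outcomes of a distant observer, however, these weights are that observer's probabilities. They must be conserved on average over the branches, and quasilinearity does not ensure this.

### 6.1 Signalling in the original scheme

Take the parallel configuration of Ref. [1], where $K_\pm=e^{-i\Omega t}e^{\pm\Gamma\sigma_3/2}$ and $\Gamma=\int_0^tg$. Let the initial state be

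$$\sqrt{\tfrac{1+n}2}\,|{\uparrow\uparrow}\rangle+\sqrt{\tfrac{1-n}2}\,|{\downarrow\downarrow}\rangle.$$

With $\tau=\tanh\Gamma$, the polarization of $B$ on the two branches is $(n\pm\tau)/(1\pm n\tau)$. Averaging with the Born weights $(1\pm n)/2$ gives

$$\bar n_B=n+\frac{n(1-n^2)\,\tau(1-\tau)}{1-n^2\tau^2}.\tag{25}$$

For $n=\tau=\frac12$, switching on the device at $A$ changes the polarization at $B$ from $0.5$ to $0.6$, regardless of the distance. The only assumption is that the intermediate states are physical, as the experimental tests proposed in Ref. [1] also require.

### 6.2 All non-signalling schemes

One may hope to remove this effect by choosing other generators or by adding randomness. The following definition allows both.

**Definition 2 (of a randomized quasilinear measurement).** The outcome $\lambda$ is drawn with probability $p_\lambda$. A label $\xi$ is then drawn from a distribution that may depend on $\lambda$, but not on the state. The state follows Eq. (1) with a state-independent generator $G_{\lambda\xi}(t)$, continuous in $t$ and measurable in $\xi$. The scheme is *non-signalling at time $t$* if, for every joint input, the averaged state of $B$ at that time equals its initial state.

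Fix $t$ and associate with each branch the invertible density matrix $E=K^\dagger K/\operatorname{Tr}(K^\dagger K)$. Let $m_\lambda$ be the distribution of $E$ conditional on $\lambda$, and put

$$m=\sum_\lambda m_\lambda,\qquad F(E)=\sum_\lambda\frac{dm_\lambda}{dm}(E)\,\Pi_\lambda.$$

We show that the scheme is non-signalling at time $t$ if and only if

$$\boxed{\ E=\frac{F(E)}{\operatorname{Tr}F(E)}\quad\text{for $m$-almost every }E.\ }\tag{26}$$

The averaged state of $B$ is

$$\bar\rho_B=\int\frac{\operatorname{Tr}(F\rho_A)}{\operatorname{Tr}(E\rho_A)}\operatorname{Tr}_A(E\rho_0)\,dm.\tag{27}$$

If Eq. (26) holds, the integrand equals $\operatorname{Tr}_A(F\rho_0)$. Sufficiency then follows from $\int F\,dm=\sum_\lambda\Pi_\lambda=I$.

For necessity, let $\rho_0$ purify a full-rank $\rho_A$. The map $S\mapsto\operatorname{Tr}_A(S\rho_0)$ on operators of $A$ is then injective. Write $F=(\operatorname{Tr}F)E+D$, where $D=D(E)$ is bounded, Hermitian and traceless. No-signalling becomes

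$$\int(\operatorname{Tr}F)E\,dm+\int\frac{\operatorname{Tr}(D\rho_A)}{\operatorname{Tr}(E\rho_A)}\,E\,dm=I.$$

The first integral does not depend on $\rho_A$, and the second vanishes for $\rho_A\propto I$. The second must therefore vanish for all full-rank $\rho_A$.

We substitute $\rho_A\propto I-\varepsilon H$, with $H$ Hermitian, and expand in $\varepsilon$. The geometric series converges uniformly for small $\varepsilon$, so

$$\int\operatorname{Tr}(DH)\,[\operatorname{Tr}(EH)]^j\,E\,dm=0,\qquad j=0,1,2,\dots$$

For a real polynomial $\chi$ on Hermitian matrices, let $\partial_D\chi(E)$ denote its derivative at $E$ in the direction $D(E)$. Powers of linear forms span all polynomials. The last identity therefore implies, for every $\chi$,

$$\int(\partial_D\chi)\,E\,dm=0,\qquad\int\partial_D\chi\,dm=0,\tag{28}$$

where the second relation is the trace of the first.

Apply the second relation to the polynomial $\chi(E)\operatorname{Tr}(EH)$. Of the two terms given by the Leibniz rule, one vanishes by the first relation. What remains is

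$$\int\chi\,\operatorname{Tr}(DH)\,dm=0.$$

Polynomials are dense in the continuous functions on the compact set of density matrices. Thus $D=0$ almost everywhere, which is Eq. (26).

### 6.3 Consequences for the driving generator

*With one generator per outcome, every nonunitary scheme signals.* In this case each $m_\lambda$ is a point mass at some $E_\lambda$. Since $E_\lambda$ is invertible, Eq. (26) requires every $m_\mu$ to have mass at $E_\lambda$. All the point masses then coincide, so $F\propto I$ and $K_\lambda^\dagger K_\lambda\propto I$. The scheme of Ref. [1] therefore signals whenever some $K_\lambda(t)$ is not proportional to a unitary operator, however the generators are chosen.

*Finitely many branches do not suffice.* Suppose that $\xi$ takes finitely many values, each with positive probability, and that the scheme is non-signalling at all times. Equation (26) gives $E\propto\sum_\mu m_\mu(\{E\})\Pi_\mu$ on each branch. Every coefficient is a partial sum of finitely many fixed probabilities, so $E(t)$ lies in a fixed finite set. By continuity it remains at $E(0)\propto I$, and no reduction takes place.

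*The generator must be a function of the observable.* Suppose that an arbitrary scheme is non-signalling at all times. We apply Eq. (26) at rational times and use continuity. For almost every branch, $C(t)=(K^\dagger K)^{1/2}$ is then a function of $\Omega$ at all times. With the polar decomposition $K=UC$, Eq. (2) reads

$$-i\Omega+G=\dot UU^\dagger+U\dot CC^{-1}U^\dagger.$$

The first term on the right is anti-Hermitian and the second is Hermitian. Hence $U=e^{-i\Omega t}$, and $G=\dot CC^{-1}$ is a function of $\Omega$.

For a qubit, only the parallel and antiparallel configurations survive. In particular, the critical phenomena near $\Theta=\pi/2$ cannot occur in an exactly non-signalling scheme of this kind.

## 7 Non-signalling quasilinear measurement and the Stern–Gerlach experiment

We now show that a single real random number is enough. Let $\xi$ have the standard normal density $\varphi$, independently of $\lambda$. Let $r(t)$ be continuously differentiable with $r(0)=0$, and put

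$$\boxed{\ G_{\lambda\xi}(t)=\frac{\dot r}{2}\left[\xi\,(\Omega-\omega_\lambda)-r\,(\Omega-\omega_\lambda)^2\right].\ }\tag{29}$$

The ingredients have a known origin. Drawing the outcome first and adding independent noise is the method by which Brody and Hughston solve stochastic reduction equations, including finite-time ones [17]. We replace their Brownian path by $\xi r(t)$, so that the ordinary differential equation (1) is retained. The resulting operators are those of von Neumann's pointer model [18] with a Gaussian pointer. Smooth trajectories also occur in collapse models with coloured noise [19].

### 7.1 Final state and averaged evolution

With $L=\Omega-\omega_\lambda$ and $x=\xi+r(t)\omega_\lambda$, Eq. (2) integrates to

$$K_{\lambda\xi}=e^{-i\Omega t}e^{r\xi L/2-r^2L^2/4}\ \propto\ A_x(t):=(2\pi)^{-1/4}e^{-i\Omega t}e^{-(x-r\Omega)^2/4}.\tag{30}$$

For every $\xi$, the factor $e^{r\xi L/2-r^2L^2/4}$ tends to $\Pi_\lambda$ as $r\to\infty$. Each trajectory thus tends to the Lüders state $\Pi_\lambda\rho_0\Pi_\lambda/p_\lambda$, including for degenerate eigenvalues and entangled inputs. If $r$ diverges at a finite time, the reduction is exact at that time. An unbounded generator is then unavoidable, since an integrable one keeps $K$ invertible.

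The joint density of $\lambda$ and $x$ is

$$w_\lambda(x)=p_\lambda\,\varphi(x-r\omega_\lambda)=\operatorname{Tr}\big(\Pi_\lambda A_x\rho_0A_x^\dagger\big).\tag{31}$$

Its sum $w=\sum_\lambda w_\lambda$ is exactly the normalization of $A_x\rho_0A_x^\dagger$. The averaged state is therefore $\int A_x\rho_0A_x^\dagger\,dx$, with $\int A_x^\dagger A_x\,dx=I$. This is a local quantum channel, so the scheme is non-signalling at all times.

The accuracy at finite $r$ is also explicit. Let $d$ be the trace distance from the Lüders state and $\Delta_0$ the smallest spacing between distinct eigenvalues. Purifying the input shows that $d^2\le1-w_\lambda/w$. Since $w\ge2\sqrt{w_\lambda w_\mu}$ for $\mu\ne\lambda$,

$$\mathbb E\,d^2\le\sum_{\lambda\ne\mu}\int\frac{w_\lambda w_\mu}{w}\,dx\le\frac12\sum_{\lambda\ne\mu}\sqrt{p_\lambda p_\mu}\,e^{-r^2(\omega_\lambda-\omega_\mu)^2/8}\le\sum_{j\ge1}e^{-j^2r^2\Delta_0^2/8}.\tag{32}$$

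The last step uses $2\sqrt{p_\lambda p_\mu}\le p_\lambda+p_\mu$. The bound depends on neither the state nor the dimension.

### 7.2 Operations performed during the measurement

The observer at $B$ may act while the evolution is in progress, and this requires one more rule. After each such operation, we update the state in the usual way and keep $x$ fixed. We then redraw $\lambda$ by the Born rule from the updated state and reset $\xi=x-r\omega_\lambda$.

The observer at $A$ reads $x$ once, when ending the run. The labels $\lambda$ and $\xi$ are not separately accessible, although $x/r$ identifies $\omega_\lambda$ as $r\to\infty$. Some restriction of this kind is necessary, since reading $\lambda$ at $t=0$ would give a Born sample without disturbing the state.

Let $b$ be the record of outcomes obtained so far at $B$, and let $\mathcal B_b$ be the corresponding completely positive map. Put $\sigma_{bx}=A_x\mathcal B_b(\rho_0)A_x^\dagger$. We claim that at every time the state is $\sigma_{bx}/\operatorname{Tr}\sigma_{bx}$, and that $(b,\lambda,x)$ has density $\operatorname{Tr}(\Pi_\lambda\sigma_{bx})$.

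The claim holds initially. It persists between operations for two reasons. First, the commuting propagators (30) carry $A_{x(s)}(s)$ into a multiple of $A_{x(t)}(t)$. Second, in the variables $(b,\lambda,\xi)$ the stated density equals $\varphi(\xi)\operatorname{Tr}[\Pi_\lambda\mathcal B_b(\rho_0)]$, which is constant in time.

At an operation with outcome $b'$, the new density is

$$\operatorname{Tr}\sigma_{bx}\cdot\frac{\operatorname{Tr}\sigma_{bb'x}}{\operatorname{Tr}\sigma_{bx}}\cdot\frac{\operatorname{Tr}(\Pi_\lambda\sigma_{bb'x})}{\operatorname{Tr}\sigma_{bb'x}}=\operatorname{Tr}(\Pi_\lambda\sigma_{bb'x}).$$

The claim follows by induction. All accessible statistics are thus those of ordinary local quantum instruments, which excludes signalling in both directions.

### 7.3 The Stern–Gerlach configuration

For $\Omega=\omega S_3$, Eq. (29) describes the measurement of an arbitrary spin and produces every magnetic quantum number with its Born probability.

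For spin $\frac12$, put $\Gamma(t)=\omega^2r(t)^2/4$. Equation (30) then becomes

$$K_{\lambda\xi}\propto e^{-i\Omega t}\exp\left[\tfrac12\big(\lambda\Gamma+\xi\sqrt\Gamma\big)\sigma_3\right].$$

The analytic Stern–Gerlach solution of Ref. [1] is therefore made non-signalling by the replacement $\lambda\Gamma\to\lambda\Gamma+\xi\sqrt\Gamma$, which removes the shift (25) exactly.

## 8 Conclusions

We have extended the agreement between quasilinear evolution and the projection postulate from two-level examples to a quantitative result in every finite dimension. Equation (15) compares the full joint state with a rank-one projection for any aligned driving. For a degenerate eigenvalue, Eq. (16) establishes localization in the selected eigenspace, without asserting that the state inside it is undisturbed. Equations (20)–(22) give exponential accuracy, the width of the critical region, and the exact crossover for an exponential pulse.

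We have also shown that the no-signalling claim of Refs. [1,2] fails for the scheme as formulated there. Equation (26) is the exact condition that replaces it. It excludes tilted generators and every nontrivial scheme with finitely many branches. Such schemes can approximate the final projection extremely well, but they are not exactly causal.

The generator (29) meets both aims of the original proposal within the same evolution equation. The Born rule remains a postulate, as in Ref. [1]. The observable statistics of this scheme coincide with those of a standard unsharp measurement, so it gives a continuous account of reduction without predicting a departure from quantum mechanics.
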